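\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remarks}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{On convexity in the extended weak order of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer conjectured that the biclosed sets of positive roots of a Coxeter group form a lattice, and asked what happens for convex closure, for oriented matroids and for groupoids. We show that the biconvex sets of an irreducible Coxeter group form a lattice exactly when the group is finite, has rank at most three, or is of type $\wt A_3$, $\wt B_3$, $\wt C_3$ or $\wt D_4$. All biclosed sets are convex exactly when the group is finite or has rank at most three. For every indefinite group of rank at least four, the extended weak order contains that of the universal Coxeter group of countable rank as an interval and has doubly exponential growth. It also has an element which comes from no invariant oriented matroid of finite rank. Finally, the lattice conjecture fails for the oriented matroid closure proposed by Dyer, and for a Weyl groupoid with twelve objects.
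\end{abstract}
\maketitle

\section*{Introduction}
The weak order of an infinite Coxeter group is not a lattice. Dyer \cite{Dy} embeds it in the extended weak order, the poset of biclosed sets of positive roots, and conjectures that this larger poset is a lattice. Biclosed sets are defined by a convexity condition on pairs of roots only. In \cite[2.9--2.10]{Dy}, Dyer asks whether this is the right condition. He proposes ordinary convexity and convexity in oriented matroids as alternatives, and asks whether his conjectures extend to groupoids.

Convex geometry underlies the known cases of the conjecture. Barkley, Defant, Hersh, McCammond, McConville and Speyer \cite{Six} prove it in rank three by showing that every biclosed set is cut out by hyperplanes. Barkley and Speyer \cite{BS2} prove it in affine type by reduction to a statement of the same kind. In higher rank, several failures of convexity are known. Labb\'e \cite[\S2.4]{Lab} showed that convex hulls give joins in rank three but need not do so in rank four. Biclosed sets which are not biconvex occur in \cite[2.9]{Dy}, \cite[\S5]{HL} and \cite{Wa}. The weakly separable sets of affine type are determined in \cite{BS1}, and it is noted in \cite{BS2,Six} that they need not form a lattice.

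This paper determines exactly which groups of finite rank admit a convex description. For indefinite groups the arguments are uniform. They rest on a structural fact: from rank four on, the roots in some three-dimensional subspace form a subsystem of infinite rank. We also show that the lattice conjecture fails in the other two proposed settings. We do not settle the conjecture for biclosed sets of Coxeter groups, nor the questions of \cite[2.9]{Dy} on finite simplicial arrangements.

Section \ref{S1} states the results and Section \ref{S2} contains preliminaries. Section \ref{S3} treats affine groups, and Sections \ref{S4}--\ref{S5} indefinite ones. Section \ref{S6} deals with oriented matroids and groupoids. We refer to \cite{Hum} for standard facts on Coxeter groups.

\section{Statement of results}\label{S1}

\subsection{Root systems}
Let $(W,S)$ be an irreducible Coxeter system of finite rank $|S|$, with length function $l$. Let $\Phi\seq V$ be its standard root system, with invariant form $\pair{\,,}$ such that $\pair{\alpha,\alpha}=1$ for $\alpha\in\Phi$. The set $\Pi$ of simple roots is a basis of $V$, and $\hgt$ denotes the linear form equal to $1$ on $\Pi$. Write $\Phi_+$ for the positive roots, $s_\alpha$ for the reflection in $\alpha$, and $\Phi_w=\Phi_+\cap w(-\Phi_+)$ for the finite inversion set of $w\in W$.

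The group $W$ is \emph{indefinite} if it is neither finite nor affine. We call it \emph{wild} if it is indefinite and $|S|\ge4$. A Coxeter group is \emph{universal} if all products of two distinct simple reflections have infinite order.

\subsection{Three families of sets}\label{ss:defs}
Let $R$ be a set of pairwise non-proportional vectors on which some linear form is positive. For $X\seq R$, let $\cone(X)$ be the non-negative span of $X$, and put $d(X)=R\cap\cone(X)$. Call $X$ \emph{closed} if $d(\{\alpha,\beta\})\seq X$ for all $\alpha,\beta\in X$, and \emph{convex} if $d(X)=X$. Call $X$ \emph{biclosed} (resp., \emph{biconvex}) if $X$ and $R\sm X$ are both closed (resp., convex), and \emph{weakly separable} if $\cone(X)\cap\cone(R\sm X)=\{0\}$. The weakly separable, biconvex and biclosed sets form posets under inclusion, denoted
\[\CS(R)\seq\CC(R)\seq\CB(R).\]
For $R=\Phi_+$ we write $\CS(W)$, $\CC(W)$ and $\CB(W)$. The last is the extended weak order. For a reducible group, each poset is the product of those of the components.

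\subsection{The lattice property for convex closure}\label{ss:convex}
The first theorem answers the question of \cite[2.9]{Dy} on the operator $d$ for every $W$.

\begin{thm*}
The poset $\CC(W)$ is a lattice if and only if $W$ is finite, or $|S|\le3$, or $W$ is of type $\wt A_3$, $\wt B_3$, $\wt C_3$ or $\wt D_4$. In that case it is a complete ortholattice, and the join of a family $(X_i)$ is $d(\bigcup_iX_i)$.
\end{thm*}

\subsection{Separation of biclosed sets}\label{ss:clean}
The next theorem shows that the rank three theorem of \cite{Six} extends to no infinite irreducible group of higher rank.

\begin{thm*}
The following are equivalent.
\begin{enumerate}
\item $W$ is finite or $|S|\le3$.
\item Every biclosed set is weakly separable.
\item Every biclosed set is biconvex.
\item $\CS(W)$ is a lattice.
\end{enumerate}
\end{thm*}

\begin{rem*}
If (a) holds, then $\CS(W)=\CC(W)=\CB(W)$ and this poset is a lattice. For finite $W$ all three consist of the sets $\Phi_w$ \cite[Lemma 4.1]{Dy}, for $|S|\le2$ the assertion is immediate, and for $|S|=3$ it is \cite[Theorems 1.1, 1.2]{Six}. So only affine groups of rank at least four and wild groups have to be considered in Theorems \ref{ss:convex} and \ref{ss:clean}.
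\end{rem*}

\subsection{Subsystems of infinite rank}\label{ss:wild}
For a subspace $U\seq V$, let $W_U$ be the group generated by the reflections in the roots of $\Phi\cap U$, and let $\Pi_U\seq\Phi_+\cap U$ be its canonical set of simple roots (see \ref{ss:sub}).

\begin{thm*}
Suppose that $W$ is wild.
\begin{enumerate}
\item There are a three-dimensional subspace $P\seq V$, an element $g\in W$ permuting $\Pi_P$, and $\beta\in\Pi_P$, such that the roots $\beta_n=g^n\beta$ satisfy $\pair{\beta_m,\beta_n}\le-1$ for all $m\ne n$ in $\Z$.
\item $\CB(W)$ has an interval isomorphic to the extended weak order of the universal Coxeter group of countably infinite rank.
\end{enumerate}
\end{thm*}

\begin{rem*}
By (b), Dyer's lattice conjecture for any one wild group implies it for all universal groups of countable rank. The idea of obtaining non-convex biclosed sets from a subsystem with linearly dependent simple roots is found in \cite[Examples 5.1, 5.3]{HL}. Part (a) supplies such a subsystem in every wild group.
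\end{rem*}

\subsection{A gap in the number of biclosed sets}\label{ss:count}
Let $\Phi(n)$ be the set of $\alpha\in\Phi_+$ with $l(s_\alpha)\le n$. Let $N(n)$ be the number of distinct sets $B\cap\Phi(n)$ with $B\in\CB(W)$.

\begin{thm*}
If $W$ is not wild, then $\log N(n)=O(n)$. If $W$ is wild, then $\log\log N(n)$ lies between two positive multiples of $n$ for all large $n$.
\end{thm*}

\subsection{Oriented matroids}\label{ss:om}
Consider oriented matroids on $\Phi$ in the sense of \cite{BF}, with involution $\alpha\mapsto-\alpha$. Each is given by a closure operator $c$ on $\Phi$. Call it \emph{invariant} if it has finite rank and $c$ commutes with $W$. The operator $d(X)=\Phi\cap\cone(X)$ is an example, and so is the operator obtained from any other finite-dimensional realization of the root system.

Call an invariant oriented matroid \emph{admissible} if $c(\Phi_+)=\Phi_+$ and $c(\{\alpha,\beta\})\supseteq d(\{\alpha,\beta\})$ for all roots $\alpha,\beta$. These are the only properties we require of the oriented geometry root systems sketched in \cite[2.10]{Dy}; compare \cite{BT,DW}. Dyer's proposed closure operator is the intersection of the operators of all those root systems.

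\begin{thm*}
\begin{enumerate}
\item If $W$ is wild, there is $B\in\CB(W)$ such that the set $B\cup-(\Phi_+\sm B)$ is closed in no invariant oriented matroid.
\item Let $W$ be of type $\wt D_n$ with $n\ge5$, or $\wt E_6$, $\wt E_7$ or $\wt E_8$. Let $\mathcal F$ be any family of admissible oriented matroids containing $d$, and put $e(X)=\bigcap_{c\in\mathcal F}c(X)$. Then the sets $X\seq\Phi_+$ for which $X$ and $\Phi_+\sm X$ are $e$-closed do not form a lattice.
\end{enumerate}
\end{thm*}

\subsection{Weyl groupoids}\label{ss:groupoid}
Among the groupoids mentioned in \cite[2.10]{Dy} are the Weyl groupoids of \cite{CH}. They have a set of positive roots at each object.

\begin{thm*}
There is a connected Weyl groupoid of rank five with twelve objects, whose real roots form a root system, such that the biclosed sets of positive real roots at one of the objects do not form a lattice.
\end{thm*}

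\section{Preliminaries}\label{S2}

\subsection{Restriction to a subspace}\label{ss:res}
Let $R$ be as in \ref{ss:defs}, and let $f$ be a linear map from the ambient space to $\R^k$, with kernel $U$. Order $\R^k$ lexicographically and put $B_f=\{\alpha\in R\mid f(\alpha)>0\}$.

\begin{lem*}
Let $\CX$ be $\CS$, $\CC$ or $\CB$. The map $X\mapsto B_f\cup X$ is an isomorphism from $\CX(R\cap U)$ onto the interval $[B_f,\,B_f\cup(R\cap U)]$ of $\CX(R)$. In particular, if $\CX(R)$ is a lattice, then so is $\CX(R\cap U)$.
\end{lem*}
\begin{proof}
Let $X\seq R\cap U$. On $\cone(B_f\cup X)$ one has $f\ge0$, and a positive combination of elements of $B_f\cup X$ lies in $U$ only if all its terms lie in $X$. The same holds for the complement, with $-f$ and $(R\cap U)\sm X$. So each of the three defining conditions holds for $B_f\cup X$ in $R$ if and only if it holds for $X$ in $R\cap U$.
\end{proof}

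\subsection{Joins and convex closure}\label{ss:join}
\begin{lem*}
\begin{enumerate}
\item For $X\seq R$, the set $d(X)$ is the intersection of the weakly separable sets containing $X$.
\item If a family $(X_i)$ has a join in $\CS(R)$ or in $\CC(R)$, that join is $d(\bigcup_iX_i)$.
\item $\CC(R)$ is a lattice if and only if $R\sm d(A\cup B)$ is convex for all $A,B\in\CC(R)$. It is then a complete ortholattice.
\end{enumerate}
\end{lem*}
\begin{proof}
Rescale $R$ so that it lies in an affine hyperplane not containing $0$. If $\alpha\notin d(X)$, then $\alpha$ is outside the convex hull of $X$. By Kakutani's separation lemma, the hyperplane is a disjoint union of two convex sets, one containing $X$ and the other $\alpha$. This proves (a). A join as in (b) is convex and lies in every weakly separable upper bound, so (b) follows, and so does the first assertion of (c). Directed unions of biconvex sets are biconvex, which gives completeness. The orthocomplement is the complement in $R$.
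\end{proof}

\subsection{Reflection subgroups}\label{ss:sub}
Let $U\seq V$ be a subspace and $\Psi_+=\Phi_+\cap U$. We recall some facts from \cite{DyRef}. The set $\Pi_U$ consists of the elements of $\Psi_+$ which are not non-negative combinations of the others, and $\Psi_+\seq\cone(\Pi_U)$. Distinct elements of $\Pi_U$ have non-positive inner product. Their reflections are Coxeter generators of $W_U$, with positive roots $\Psi_+$. For $\beta\in\Pi_U$, the reflection $s_\beta$ permutes $\Psi_+\sm\{\beta\}$.

If positive roots are identified with reflections, then biclosedness depends only on the Coxeter system and not on its root system \cite[11.2]{Dy}. Thus $\CB(\Psi_+)=\CB(W_U)$. For $K\seq\Pi_U$, let $W_K$ be the standard parabolic subgroup of $W_U$ with simple roots $K$, and let $\Psi_{K,+}$ be its set of positive roots.

\begin{lem*}
\begin{enumerate}
\item $\Psi_{K,+}$ is biclosed in $\Psi_+$, and $B\mapsto B\cap\Psi_{K,+}$ maps some interval of $\CB(W)$ isomorphically onto $\CB(W_K)$.
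\item Every subset of $\Pi_U$ has the form $B\cap\Pi_U$ with $B\in\CB(W)$.
\item If $w\in W$ satisfies $wU=U$ and $U\cap(\Phi_w\cup\Phi_{w^{-1}})=\emptyset$, then $w$ permutes $\Psi_+$ and $\Pi_U$.
\end{enumerate}
\end{lem*}
\begin{proof}
Apply Lemma \ref{ss:res} to the standard root system of $W_U$, with the linear form which is $0$ on the simple roots corresponding to $K$ and $-1$ on the others. It identifies $\CB(W_K)$ with the interval $[\emptyset,\Psi_{K,+}]$ of $\CB(\Psi_+)$. Now apply it to $\Phi_+$, with a map $f$ having kernel $U$. This gives (a), and $B=B_f\cup\Psi_{K,+}$ gives (b). Part (c) follows from the description of $\Pi_U$.
\end{proof}

\section{Affine groups}\label{S3}
Let $W$ be affine with $|S|\ge4$. Rescaling roots does not affect our notions, so we may take $\Phi=\{\gamma+k\delta\mid\gamma\in\Phi^0,\ k\in\Z\}$. Here $\Phi^0$ is a finite irreducible crystallographic root system of rank $|S|-1$, with simple roots $\Pi^0\seq\Pi$. For a positive root $\gamma\in\Phi^0$, the set $\Sigma_\gamma$ of positive roots in $\R\gamma+\R\delta$ is the union of the two \emph{strings}
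\[\gamma,\ \gamma+\delta,\ \gamma+2\delta,\ldots\qquad\text{and}\qquad\delta-\gamma,\ 2\delta-\gamma,\ldots\]
Its biclosed subsets are the initial segments of a string (possibly empty or the whole string) and their complements.

\subsection{Proof of Theorem \ref{ss:clean} in affine type}\label{ss:aff1}
Let $J\seq\Pi^0$ contain a root $\alpha$ orthogonal to $J\sm\{\alpha\}$, and put $R_J=\Phi_+\cap(\R J+\R\delta)$. Each element of $J$ forms a weakly separable singleton in $R_J$. So does $\delta-\alpha$, because it is the only element of $R_J$ on which the linear form $\delta\mapsto2$, $\alpha\mapsto3$, $J\sm\{\alpha\}\mapsto0$ is negative.

Take $J=\{\alpha,\beta\}$ with $\alpha,\beta$ orthogonal, so that $R_J=\Sigma_\alpha\cup\Sigma_\beta$. A plane spanned by one root from each part contains no third element of $R_J$. Hence $\Sigma_\alpha\cup\{\beta\}$ is biclosed in $R_J$. It is not convex, since its cone contains $\beta+\delta$. Further, $d(\{\alpha,\delta-\alpha\})=\Sigma_\alpha$ is not weakly separable, since $\delta\in\cone(\Sigma_\alpha)\cap\cone(\Sigma_\beta)$. By Lemmas \ref{ss:res} and \ref{ss:join}(b), conditions (c) and (d) of Theorem \ref{ss:clean} fail, and hence so does (b). \qed

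\subsection{Affine types without joins}\label{ss:aff2}
Suppose that $\Phi^0$ is not of type $A_3$, $B_3$, $C_3$ or $D_4$. Then its Dynkin diagram contains a path $\alpha,\gamma,\beta,\beta'$ with four vertices. Take $J=\{\alpha,\beta,\beta'\}$ and $X=\{\alpha,\delta-\alpha,\beta\}$. Then $X$ is a union of three weakly separable subsets of $R_J$, and $\beta+\delta\in d(X)$. Write $s_\beta\beta'=\beta'+k\beta$, where $k$ is a positive integer. We have
\begin{equation}\label{eq:aff}
k(\beta+\delta)=(\beta'+k\beta)+(k\delta-\beta').
\end{equation}
The two roots on the right lie in $R_J$ but not in the span of $X$. So $R_J\sm d(X)$ is not closed, and $\CC(W)$ is not a lattice by Lemmas \ref{ss:res} and \ref{ss:join}(b).

\subsection{The four remaining types}
Let $\Phi^0$ be of type $A_3$, $B_3$, $C_3$ or $D_4$, and let $A,B\in\CC(W)$. We show that $d(A\cup B)$ is biconvex. By Lemma \ref{ss:join}, this completes the proof of Theorem \ref{ss:convex} in affine type.

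By \cite[Theorem A]{BS2}, $A$ and $B$ have a join $D$ in $\CB(W)$. Lemma \ref{ss:join}(a) gives $A\cup B\seq D\seq d(A\cup B)$, so we may assume that $D$ is not weakly separable. By \cite[Theorems 1.1, 1.2]{BS1}, there is then a linear form $\theta$ with $\theta(\delta)=0$ such that $D\sm\ker\theta=B_\theta$ and $\Phi^0\cap\ker\theta$ is reducible. In our four types, every reducible parabolic subsystem of $\Phi^0$ is a product of copies of $A_1$. Thus $R=\Phi_+\cap\ker\theta$ is a disjoint union of sets $\Sigma_i=\Sigma_{\gamma_i}$ with pairwise orthogonal $\gamma_i$. As $\theta\ge0$ on $A\cup B$, we have
\[d(A\cup B)=B_\theta\cup Y,\qquad Y=d\bigl((A\cup B)\cap R\bigr).\]
By Lemma \ref{ss:res}, it suffices to show that $R\sm Y$ is convex.

Write $X_i=X\cap\Sigma_i$ for any set $X$ of roots. Call $X\seq R$ \emph{two-sided} if some $X_i$ meets both strings of $\Sigma_i$. We claim that
\begin{equation}\label{eq:crit}
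\begin{gathered}
X\text{ is convex if and only if every $X_i$ is closed and,}\\
\text{when $X$ is two-sided, }X+\delta\seq X.
\end{gathered}
\end{equation}
The conditions are necessary, since the cone of a two-sided set contains $\delta$. Conversely, assume them, and write a root $\rho\in\Sigma_i\cap\cone(X)$ as $\sum_jv_j$ with $v_j\in\cone(X_j)$. The $\gamma_j$ are independent modulo $\delta$. Hence $v_i\ne0$ and $\rho=v_i+t\delta$ with $t\ge0$, where $t=0$ unless $X$ is two-sided. In both cases $\rho\in\cone(X_i)$. As $X_i$ is closed and lies in a plane, $\rho\in X_i$. This proves \eqref{eq:crit}.

The sets $A_i$ and $B_i$ are biclosed in $\Sigma_i$, and by inspection so is $d(A_i\cup B_i)$. By \eqref{eq:crit}, $Y_i$ is either $d(A_i\cup B_i)$ or $d(A_i\cup B_i)+\Z_{\ge0}\delta$, so it is biclosed in $\Sigma_i$ too. Suppose that $R\sm Y$ is not convex. By \eqref{eq:crit}, it is two-sided, and some $\Sigma_i\sm Y_i$ is a non-empty finite initial segment of a string. The convex sets $R\sm A$ and $R\sm B$ contain $R\sm Y$. They are therefore two-sided, and contain the whole of that string. So $A_i\cup B_i$ lies in the other string, and hence so does $Y_i$. This is a contradiction. \qed

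\section{Subsystems of infinite rank}\label{S4}

\subsection{An axis containing no root}\label{ss:axis}
\begin{lem*}
Suppose that $W$ is indefinite. There are $g\in W$, $\lambda>1$ and isotropic vectors $\xi_+,\xi_-$ spanning a non-degenerate plane $L$, such that $g\xi_\pm=\lambda^{\pm1}\xi_\pm$, $g$ fixes $L^\perp$ pointwise, and $L\cap\Phi=\emptyset$.
\end{lem*}
\begin{proof}
By \cite{Ed}, $W$ has a universal reflection subgroup of rank three. Its simple roots $\rho_1,\rho_2,\rho_3$ have pairwise inner products at most $-1$. Their Gram determinant is negative, so they span a space $P_0$ of signature $(2,1)$. The group $W_0=W_{P_0}$ fixes $P_0^\perp$ pointwise.

Reflection length is unbounded in any Coxeter group of finite rank which is not a product of finite and affine groups \cite[Theorem 1.1]{Du}. It is unchanged on passing to a standard parabolic subgroup \cite{DyMin}. Apply this to a standard parabolic subgroup of $W_0$ of finite rank containing the $s_{\rho_i}$. We obtain $u\in W_0$ whose reflection length in $W_0$ is at least $7$.

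Put $\rho=\rho_1$ and $\rho'=s_{\rho_2}\rho_3$. Then $\pair{\rho,\rho'}<-1$, so $h=s_\rho s_{\rho'}$ has isotropic eigenvectors $e_\pm\in P_0$ with eigenvalues $\mu^{\pm1}$, where $\mu>1$. The reflection $s_\rho$ interchanges $\R e_+$ and $\R e_-$. If $\pair{ue_+,e_-}=0$, then $ue_+\in\R e_-$, and so $\pair{s_\rho ue_+,e_-}\ne0$. Choose $u'\in\{u,s_\rho u\}$ with $\pair{u'e_+,e_-}\ne0$. The trace of $u'h^n$ on $P_0$ is
\[\mu^n\pair{u'e_+,e_-}/\pair{e_+,e_-}+O(1)\qquad(n\to\infty).\]
So for large $n$, the isometry $w=u'h^n$ of $P_0$ has real eigenvalues $\lambda_0$, $\lambda_0^{-1}$, $\pm1$ with $|\lambda_0|>1$. Since $h^n$ is a product of two reflections, $w$ has reflection length at least $4$ in $W_0$. Let $\xi_\pm$ be eigenvectors of $w$ for $\lambda_0^{\pm1}$, and put $g=w^2$ and $\lambda=\lambda_0^2$.

It remains to show that $L$ contains no root $\gamma$. If it did, $s_\gamma$ would interchange $\R\xi_+$ and $\R\xi_-$, and $s_\gamma w$ would be an involution of $W_0$. An involution in a Coxeter group is a product of reflections in pairwise orthogonal roots \cite{Ri}, and $P_0$ has no three such roots. So $w$ would have reflection length at most $3$, a contradiction.
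\end{proof}

\subsection{Subspaces through the axis}\label{ss:good}
Assume now that $W$ is wild, and keep the notation of \ref{ss:axis} and its proof. Call a subspace $P$ \emph{good} if $P=L+\R\gamma$ for some root $\gamma\notin L^\perp$, and $g$ permutes $\Phi_+\cap P$ and $\Pi_P$.

\begin{lem*}
There are infinitely many good subspaces.
\end{lem*}
\begin{proof}
Every subspace containing $L$ is $g$-stable. Since $L\cap\Phi=\emptyset$, only finitely many three-dimensional subspaces containing $L$ meet $\Phi_g\cup\Phi_{g^{-1}}$. By Lemma \ref{ss:sub}(c), it suffices to find infinitely many subspaces $L+\R\gamma$ with $\gamma\in\Phi\sm L^\perp$.

As $W$ is irreducible and $P_0\ne V$, some simple root has the form $v+v'$ with $0\ne v\in P_0$ and $0\ne v'\in P_0^\perp$. Let $\nu_0$ be a unit vector spanning $P_0\cap L^\perp$. For $x\in W_0$ we have
\[x(v+v')\equiv\pair{xv,\nu_0}\nu_0+v'\pmod L.\]
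Also, $x(v+v')\in L^\perp$ only if $\pair{xv,\nu_0}^2=\pair{v,v}$. So it is enough to show that $\pair{xv,\nu_0}$ is unbounded.

The group $W_0$ acts irreducibly on $P_0$, because the $\rho_i$ are pairwise non-orthogonal and $P_0$ is non-degenerate. Hence there are $y,z\in W_0$ with $\pair{yv,\xi_-}\ne0$ and $\pair{z\xi_+,\nu_0}\ne0$. Then $\pair{zg^nyv,\nu_0}$ is a non-zero multiple of $\lambda^n$ plus a term which is bounded as $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{ss:wild}}\label{ss:wildproof}
Define linear forms $a,b$ on $V$ by requiring $v-a(v)\xi_+-b(v)\xi_-\in L^\perp$. Let $P$ be good, and choose $\beta\in\Pi_P\sm L^\perp$. The roots $\beta_n=g^n\beta$ are distinct elements of $\Pi_P$, and
\begin{equation}\label{eq:gram}
\pair{\beta_m,\beta_{m+n}}=1+a(\beta)b(\beta)\pair{\xi_+,\xi_-}(\lambda^n+\lambda^{-n}-2).
\end{equation}
This is non-positive for $n\ne0$. So $a(\beta)b(\beta)\pair{\xi_+,\xi_-}<0$, and \eqref{eq:gram} tends to $-\infty$ as $|n|\to\infty$. Replacing $g$ by a power gives (a). Part (b) is Lemma \ref{ss:sub}(a) for $K=\{\beta_n\mid n\in\Z\}$. \qed

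\medskip
From now on $g$ denotes this power, with $\lambda$ changed accordingly. Good subspaces remain good. Rescale $\xi_\pm$ so that $a(\beta)=b(\beta)=1$. Then
\begin{equation}\label{eq:beta}
\beta_n=\lambda^n\xi_++\lambda^{-n}\xi_-+\nu,\qquad 0\ne\nu\in L^\perp,\qquad\pair{\xi_+,\xi_-}<0.
\end{equation}
The vectors $\xi_\pm=\lim_{n\to\infty}\lambda^{-n}\beta_{\pm n}$ lie in $\cone(\Pi)$, so $\hgt(\xi_\pm)>0$.

\subsection{Proof of Theorem \ref{ss:clean} for wild groups}
Put $\tau=1+\lambda+\lambda^{-1}$. By \eqref{eq:beta},
\[q:=\beta_3+\tau\beta_1=\beta_0+\tau\beta_2.\]
The sets $\{\beta_1\}$ and $\{\beta_3\}$ are weakly separable in $\Phi_+\cap P$, by the description of $\Pi_P$ in \ref{ss:sub}. The set $d(\{\beta_1,\beta_3\})$ contains neither $\beta_0$ nor $\beta_2$, so it is not weakly separable. By Lemmas \ref{ss:res} and \ref{ss:join}(b), $\CS(W)$ is not a lattice.

The second expression for $q$ shows that $s_{\beta_3}q=q+k\beta_3$ with $k\ge0$. Comparison with the first gives
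\[\tau s_{\beta_3}\beta_1=\beta_0+\tau\beta_2+(k+1)\beta_3.\]
For $K=\{\beta_0,\beta_2,\beta_3\}$, the root $s_{\beta_3}\beta_1$ is not in $\Psi_{K,+}$, since $\beta_1$ is not. So the biclosed subset $\Psi_{K,+}$ of $\Phi_+\cap P$ is not convex. By Lemma \ref{ss:res}, $\CB(W)\ne\CC(W)$, and hence $\CB(W)\ne\CS(W)$. \qed

\subsection{Proof of Theorem \ref{ss:count}}
We have $|\Phi(n)|\le(|S|+1)^n$, which gives the upper bound for wild groups. If $W$ is finite or $|S|\le3$, then $\CB(W)=\CS(W)$. So $N(n)$ is at most the number of regions of an arrangement of $|\Phi(n)|$ hyperplanes in dimension $|S|$, which is polynomial in $|\Phi(n)|$. If $W$ is affine, then $\Phi_+$ is a finite union of strings, and a biclosed set meets each in an initial or final segment. So $N(n)$ is again bounded by a polynomial in $|\Phi(n)|$.

For the lower bound, consider first the universal group $W'$ of rank seven, in its standard root system with simple roots $\alpha_1,\ldots,\alpha_7$. Let $V_1$ be the span of $\alpha_1,\alpha_2,\alpha_3$ and $V_2$ that of $\alpha_4,\alpha_5,\alpha_6$. Both are non-degenerate. Lemma \ref{ss:axis}, applied to the two corresponding standard parabolic subgroups, gives elements $g_1,g_2$ such that the image $L_i\seq V_i$ of $g_i-1$ contains no root. Put $U=L_1+L_2+\R\alpha_7$. The inversions of $g_i^{\pm1}$ lie in $V_i$, and $U\cap V_i=L_i$. So $g_1$ and $g_2$ permute $\Pi_U$, by Lemma \ref{ss:sub}(c). Note that $\alpha_7\in\Pi_U$.

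As $x$ runs over the $2^k$ words of length $k$ in $g_1,g_2$, the reflections $xs_{\alpha_7}x^{-1}$ are distinct, by the normal form in a free product. They have length $O(k)$ in $W'$. By Lemma \ref{ss:sub}(b), the biclosed sets of $W'$ cut out every subset of these $2^k$ reflections.

If $W$ is wild, identify $W'$ with $W_K$ for $K=\{\beta_1,\ldots,\beta_7\}$. The same reflections have length $O(k)$ in $W$. By Lemma \ref{ss:sub}(a), the biclosed sets of $W$ cut out every subset of them. So $N(Ck)\ge2^{2^k}$ for some constant $C$ and all $k\ge1$. \qed

\section{Convex closure and joins in wild groups}\label{S5}
Let $W$ be wild, with notation as at the end of \ref{ss:wildproof}. We construct two weakly separable sets which have no join among biconvex sets. This will complete the proof of Theorem \ref{ss:convex}.

\subsection{A four-dimensional subspace}
Choose a good subspace $P'\ne P$ and $\zeta\in\Pi_{P'}\sm L^\perp$. Then $\zeta\notin P$, since $P\cap P'=L$. All the roots $\zeta_n=g^n\zeta$ are positive, so $a(\zeta),b(\zeta)\ge0$. The argument following \eqref{eq:gram} applies to $\zeta$, and shows that $a(\zeta),b(\zeta)>0$.

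Put $U=P+\R\zeta$ and $R=\Phi_+\cap U$. By \eqref{eq:beta}, the vectors $\xi_-,\beta_0,\beta_1,\zeta$ form a basis of $U$. Let $y$ and $t$ be the coordinate functions of $\xi_-$ and $\zeta$ in this basis. Then $\ker t=P$, and $t$ is $g$-invariant. We claim that there is $M>0$ such that
\begin{equation}\label{eq:M}
a(\gamma)\ge-M|t(\gamma)|,\qquad b(\gamma)\ge-M|t(\gamma)|\qquad\text{for all }\gamma\in R.
\end{equation}
Suppose that $a(\gamma)<0$. Then $g^n\gamma$ is negative for large $n$, so $\gamma'=g^n\gamma$ lies in $\Phi_{g^{-1}}\cap U$ for some $n\ge0$. This set is finite and disjoint from $P$. Since $t(\gamma)=t(\gamma')\ne0$ and $|a(\gamma)|\le|a(\gamma')|$, the first inequality follows. The second is proved in the same way with $g^{-1}$.

\subsection{A root inside a triangle}\label{ss:eta}
Let $T\seq P$ be the set of strictly positive combinations of $\xi_-,\beta_0,\beta_1$. It is an open cone in $P$.

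\begin{lem*}
There is $\eta\in\Phi_+\cap T$ with $\pair{\eta,\xi_+}<0$ and $s_\eta\xi_+\in T$.
\end{lem*}
\begin{proof}
By \eqref{eq:beta},
\[\beta_1+\lambda\beta_{-1}=(1+\lambda)\beta_0+\lambda^{-1}(\lambda-1)^2(\lambda+1)\xi_-.\]
Hence $\beta_1+r\beta_{-1}\in T$ whenever $0<r<\lambda$. As $\pair{\beta_1,\beta_{-1}}\le-1$, the usual formulas for infinite dihedral groups give, for $k\ge1$,
\[\eta_k:=(s_{\beta_1}s_{\beta_{-1}})^k\beta_1=x_k(\beta_1+r_k\beta_{-1}),\]
where $x_k\to\infty$ and the $r_k\in(0,1)$ increase to a limit $r\in(0,1]$. Thus $\eta_k\in T$, and $\eta_k/x_k$ converges to a point of $T$. Since $\pair{\beta_{\pm1},\xi_+}<0$, we have $\pair{\eta_k,\xi_+}\to-\infty$. So $s_{\eta_k}\xi_+=\xi_+-2\pair{\eta_k,\xi_+}\eta_k$ lies in $T$ for large $k$.
\end{proof}

\subsection{Two weakly separable sets}\label{ss:two}
Put $\varphi=a-\lambda^3b$. For $\epsilon>0$, define
\begin{align*}
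X_1&=\{\gamma\in R\mid t(\gamma)<0,\text{ or }t(\gamma)=0\text{ and }y(\gamma)>0\},\\
X_2&=\{\gamma\in R\mid t(\gamma)<\epsilon\varphi(\gamma)\},
\end{align*}
and $X=X_1\cup X_2$. Both $X_1$ and $X_2$ are weakly separable in $R$, by Lemma \ref{ss:res}. We have $\eta\in X_1$, and $\zeta_n\in X_2$ for large $n$. Since $\varphi(\beta_0)$ and $\varphi(\beta_1)$ are negative, $\beta_0,\beta_1\notin X$.

\begin{lem*}
If $\epsilon$ is small enough, then
\begin{enumerate}
\item $\beta_0,\beta_1\notin d(X)$;
\item there is $m_0\ge0$ such that $\zeta_{-m}\notin d(X)$ for all $m\ge m_0$.
\end{enumerate}
\end{lem*}
\begin{proof}
In each case we give a linear form $F$ on $U$ which is non-positive on $X$ and positive on the root in question.

For (a), let $i\in\{0,1\}$ and $s=s_{\beta_i}$. Choose $C>0$ with $|\varphi\circ s|\le C\hgt$ on $\cone(\Pi)$, and put $F=t-\epsilon C\hgt\circ s$. Then $F(\beta_i)>0$. If $\gamma\in X$ and $s\gamma$ is positive, then $t(\gamma)\le\epsilon|\varphi(\gamma)|$, so $F(\gamma)\le0$. There are only finitely many $\gamma\in R\sm\{\beta_i\}$ with $s\gamma$ negative, and each has $t(\gamma)\ne0$ because $\beta_i\in\Pi_P$. For small $\epsilon$, those with $t(\gamma)>0$ are not in $X$, and those with $t(\gamma)<0$ satisfy $F(\gamma)<0$.

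For (b), assume $2\epsilon\lambda^3M\le1$ and put $F=t-2\epsilon a$. Let $\gamma\in X$. If $t(\gamma)\le0$, then $F(\gamma)\le0$ by \eqref{eq:M}. If $t(\gamma)>0$, then $\gamma\in X_2$, and \eqref{eq:M} gives
\[t(\gamma)<\epsilon a(\gamma)-\epsilon\lambda^3b(\gamma)\le\epsilon a(\gamma)+t(\gamma)/2,\]
so $F(\gamma)<0$. Finally, $F(\zeta_{-m})=1-2\epsilon\lambda^{-m}a(\zeta)$ is positive for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{ss:convex} for wild groups}
Fix $\epsilon$ and $m_0$ as in Lemma \ref{ss:two}, and put $\gamma_n=s_\eta\zeta_n$. For large $n$ we have $\zeta_n\in X$ and $\pair{\zeta_n,\eta}<0$. Hence $\gamma_n\in d(\{\eta,\zeta_n\})\seq d(X)$. As $n,m\to\infty$,
\[\gamma_n=\lambda^na(\zeta)s_\eta\xi_++O(1),\qquad\zeta_{-m}=\lambda^mb(\zeta)\xi_-+O(1),\]
and $t(\gamma_n)=t(\zeta_{-m})=1$. By Lemma \ref{ss:eta}, the coefficients of $\xi_-$, $\beta_0$ and $\beta_1$ in $\gamma_n$ all tend to $+\infty$. In $\zeta_{-m}$, the coefficient of $\xi_-$ tends to $+\infty$ and those of $\beta_0,\beta_1$ stay bounded.

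For large $n$ there are therefore $m\ge m_0$ and a convex combination $z$ of $\zeta_{-m_0}$ and $\zeta_{-m}$ with $y(z)=y(\gamma_n)$. The coefficients of $\beta_0,\beta_1$ in $z$ are bounded independently of $n$. So, for large $n$, $\gamma_n-z$ is a positive combination of $\beta_0$ and $\beta_1$. Thus
\[\gamma_n\in\cone(\{\beta_0,\beta_1,\zeta_{-m_0},\zeta_{-m}\})\seq\cone(R\sm d(X)).\]
Hence $R\sm d(X_1\cup X_2)$ is not convex. By Lemmas \ref{ss:join}(c) and \ref{ss:res}, $\CC(W)$ is not a lattice. \qed

\section{Variants for oriented matroids and groupoids}\label{S6}

\subsection{Circuits}\label{ss:circ}
We use the following standard properties of an oriented matroid $c$ on $\Phi$. Its circuits are non-empty finite sets $C\seq\Phi$ with $C\cap-C=\emptyset$. They form a family stable under negation, and their images in $\Phi/{\pm}$ are the circuits of the underlying matroid. One has $\gamma\in c(X)$ if and only if $\gamma\in X$ or $-\gamma\in C\seq X\cup\{-\gamma\}$ for some circuit $C$. The flat spanned by $X$ is $c(X\cup-X)$. In particular, a $c$-closed set which is disjoint from its negative contains no circuit.

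\subsection{Proof of Theorem \ref{ss:om}(a)}
Choose a sequence of signs $(\varepsilon_n)_{n\in\Z}$ in which every finite word in two signs occurs as a block. By Theorem \ref{ss:wild}(a) and Lemma \ref{ss:sub}(b), there is $B\in\CB(W)$ which contains $\beta_n$ exactly when $\varepsilon_n=1$. Then $H=B\cup-(\Phi_+\sm B)$ contains all the roots $\varepsilon_n\beta_n$.

Let $c$ be invariant of rank $r$. The roots $\beta_0,\ldots,\beta_r$ are dependent, so there is a circuit $C\seq\{\pm\beta_0,\ldots,\pm\beta_r\}$. Every $g^nC$ is a circuit, and one of them lies in $H$ by the choice of signs. So $H$ is not $c$-closed. \qed

\subsection{Proof of Theorem \ref{ss:om}(b)}
Use the notation of \ref{ss:aff2}. Choose the path $\alpha,\gamma,\beta,\beta'$ so that $\gamma$ is the branch vertex, and let $\gamma'$ be its third neighbour. Recall that $X=\{\alpha,\delta-\alpha,\beta\}$. We first show that $\beta+\delta\in c(X)$ for every admissible $c$.

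Every flat of $c$ is stable under the reflections in its elements, because $s_\rho\rho'$ is a non-negative combination of $\rho'$ and one of $\pm\rho$. So $\Pi$ spans the matroid. It is also independent. Indeed, let $C\seq\Pi\cup-\Pi$ be a circuit. After negating $C$ if necessary, $I=\Pi\cap-C$ is a proper subset of $\Pi$. It therefore generates a finite parabolic subgroup, with longest element $w_I$. Then $C$ lies in the $c$-closed set $w_I\Phi_+$, contrary to \ref{ss:circ}. So the rank is $|S|$.

The set $\Delta=\Pi^0\cup\{\delta-\alpha\}$ has $|S|$ elements. Its reflections generate $W$, since $\Phi^0$ is simply laced. So $\Delta$ spans the matroid and is a basis.

Each of the following is a sum of two roots which is again a root:
\[\delta-\alpha-\gamma=(\delta-\alpha)+(-\gamma),\qquad\delta-\gamma=(\delta-\alpha-\gamma)+\alpha,\]
\[\beta+\gamma,\qquad\beta+\delta=(\beta+\gamma)+(\delta-\gamma).\]
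Hence $\beta+\delta\in c(X\cup\{\pm\gamma\})$. So some circuit $C$ contains $-(\beta+\delta)$ and has its other elements in $X\cup\{\pm\gamma\}$. In the same way there is a circuit $C'$ with $\gamma'$ in place of $\gamma$. The images of $C$ and $C'$ in $\Phi/{\pm}$ both equal the fundamental circuit of $\beta+\delta$ with respect to $\Delta$. So $C$ avoids $\pm\gamma$, and $\beta+\delta\in c(X)$.

Let $f$ have kernel $\R J+\R\delta$. By \ref{ss:aff1} and Lemma \ref{ss:res}, the three sets $B_f\cup\{\rho\}$ with $\rho\in X$ are weakly separable. Since $d\in\mathcal F$, all weakly separable sets belong to the poset in the theorem. Suppose that these three have a join $Y$ in that poset. Then $\beta+\delta\in e(X)\seq Y$, while $Y\seq d(B_f\cup X)=B_f\cup d(X)$ by Lemma \ref{ss:join}(a). So the two roots on the right of \eqref{eq:aff} lie in $\Phi_+\sm Y$. Their $e$-closure contains $\beta+\delta$, a contradiction. \qed

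\subsection{A Cartan scheme}
Let $A$ be the set of the twelve words
\[\emptyset,\ 1,\ 12,\ 123,\ 1234,\ 12345,\ 124,\ 1245,\ 2,\ 23,\ 234,\ 2345.\]
For $1\le i\le5$, let $\pi_i$ be the involution of $A$ which interchanges $w$ and $wi$ whenever both lie in $A$, and fixes the other words. For $w\in A$ and $i\ne j$, put $n^w_{ij}=9$ if $\pi_i(w)=w$. Otherwise put $n^w_{ij}=2$, with the following exceptions:
\[n^w_{2,3}=3\ \text{ for }w\in\{1,12\},\qquad n^w_{2,1}=n^w_{2,4}=n^w_{2,5}=4\ \text{ for }w\in\{\emptyset,2\}.\]
Then $n^w_{ij}=n^{\pi_i(w)}_{ij}$. So the generalized Cartan matrices with off-diagonal entries $-n^w_{ij}$ form a connected Cartan scheme in the sense of \cite{CH}.

The real roots at an object are obtained as follows. Start there with the standard basis $(v_1,\ldots,v_5)$ of $\Z^5$. A \emph{step} $i$ at the current object $w$ moves to $\pi_i(w)$ and replaces
\[v_i\mapsto-v_i,\qquad v_j\mapsto v_j+n^w_{ij}v_i\quad(j\ne i).\]
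The real roots are the vectors which occur. Two equal steps in succession cancel, so we consider only sequences in which consecutive steps differ.

The values of a linear form $\theta$ on the $v_j$ change as in the usual numbers game. Consider the following condition after a step $i$:
\begin{equation}\label{eq:esc}
\theta(v_j)\ge-\theta(v_i)\ge0\qquad\text{for all }j\ne i.
\end{equation}
Since all $n^w_{ij}\ge2$, this condition persists through all later steps. If either inequality is strict (for all $j$), it remains strict.

After the first step, \eqref{eq:esc} holds for each coordinate function. So every real root is positive or negative. For the sum of the coordinates, the first inequality is strict. So alternating two steps $i,j$ produces infinitely many roots in the span of the $i$th and $j$th simple roots. Also, every real root belongs to a basis of $\Z^5$. These facts show that the real roots satisfy the root system axioms of \cite{CH}, the axiom on braid relations being vacuous.

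\subsection{Proof of Theorem \ref{ss:groupoid}}
Let $R$ be the set of positive real roots at $\emptyset$. Let $\theta$ take the values $0,1,-3,1,-8$ on the standard basis. The sequences of steps from $\emptyset$ in which every step changes the object are the words of $A$. They give the following values.
\[\begin{array}{l|rrrrr}
\text{word}&\theta(v_1)&\theta(v_2)&\theta(v_3)&\theta(v_4)&\theta(v_5)\\\hline
\emptyset,\ 1&0&1&-3&1&-8\\
12,\ 123&2&-1&0&3&-6\\
1234,\ 12345,\ 124,\ 1245&8&5&6&-3&0\\
2&4&-1&-1&5&-4\\
23&2&-3&1&3&-6\\
234,\ 2345&8&3&7&-3&0
\end{array}\]
Each zero occurs at an index $i$ for which $\pi_i$ moves the object. So just before the first step $i$ which fixes the object, we have $|\theta(v_i)|\ge1$ and $|\theta(v_j)|\le8$ for all $j$. That step has $n^w_{ij}=9$. After it, \eqref{eq:esc} holds for $\theta$ or for $-\theta$, with the second inequality strict. No further zero can then occur.

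Hence $R\cap\ker\theta$ consists of five roots: $v_1$ at $\emptyset$, $v_3$ at $12$, and $v_5$ at each of $234$, $124$ and $1234$. In this order, they are
\begin{gather*}
\alpha=(1,0,0,0,0),\qquad\beta=(8,3,1,0,0),\qquad\alpha'=(0,24,6,2,1),\\
\beta'=(18,6,0,2,1),\qquad\gamma=(66,24,6,2,1).
\end{gather*}
They span a three-dimensional space, and $\gamma=66\alpha+\alpha'=6\beta+\beta'$. Projectively, they are the vertices of a convex quadrilateral and the crossing point of its diagonals.

In $R\cap\ker\theta$, the sets $\{\alpha\}$, $\{\alpha'\}$, $\{\alpha,\alpha',\gamma,\beta\}$ and $\{\alpha,\alpha',\gamma,\beta'\}$ are biclosed. A join of the first two would contain $\gamma$ and lie in the last two, so it would be $\{\alpha,\alpha',\gamma\}$. But the complement of this set is not closed. By Lemma \ref{ss:res}, $\CB(R)$ is not a lattice. \qed

\begin{thebibliography}{99}
\bibitem{Six} G. Barkley, C. Defant, P. Hersh, J. McCammond, T. McConville and D. E Speyer. Extended weak order in all rank three Coxeter groups. arXiv:2610.38849, 2026.
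\bibitem{BS1} G. T. Barkley and D. E Speyer. Combinatorial descriptions of biclosed sets in affine type. arXiv:2207.05998, 2022.
\bibitem{BS2} G. T. Barkley and D. E Speyer. Affine extended weak order is a lattice. arXiv:2311.05737, 2023.
\bibitem{BT} G. Barkley and K. Tung. Oriented matroid structures on rank 3 root systems. arXiv:2410.11717, 2024.
\bibitem{BF} J. R. B\"uchi and W. E. Fenton. Large convex sets in oriented matroids. \emph{J. Combin. Theory Ser. B}, 45:293--304, 1988.
\bibitem{CH} M. Cuntz and I. Heckenberger. Weyl groupoids with at most three objects. \emph{J. Pure Appl. Algebra}, 213:1112--1128, 2009.
\bibitem{Du} K. Duszenko. Reflection length in non-affine Coxeter groups. \emph{Bull. London Math. Soc.}, 44:571--577, 2012.
\bibitem{DyRef} M. Dyer. Reflection subgroups of Coxeter systems. \emph{J. Algebra}, 135:57--73, 1990.
\bibitem{DyMin} M. Dyer. On minimal lengths of expressions of Coxeter group elements as products of reflections. \emph{Proc. Amer. Math. Soc.}, 129:2591--2595, 2001.
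\bibitem{Dy} M. Dyer. On the weak order of Coxeter groups. \emph{Canad. J. Math.}, 71:299--336, 2019. arXiv:1108.5557.
\bibitem{DW} M. Dyer and W. Wang. Oriented matroid structures from realized root systems. arXiv:1710.04109, 2017.
\bibitem{Ed} T. Edgar. Universal reflection subgroups and exponential growth in Coxeter groups. \emph{Comm. Algebra}, 41:1558--1569, 2013.
\bibitem{HL} C. Hohlweg and J.-P. Labb\'e. On inversion sets and the weak order in Coxeter groups. \emph{European J. Combin.}, 55:1--19, 2016.
\bibitem{Hum} J. E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.
\bibitem{Lab} J.-P. Labb\'e. \emph{Polyhedral combinatorics of Coxeter groups}. PhD thesis, Freie Universit\"at Berlin, 2013.
\bibitem{Ri} R. W. Richardson. Conjugacy classes of involutions in Coxeter groups. \emph{Bull. Austral. Math. Soc.}, 26:1--15, 1982.
\bibitem{Wa} W. Wang. Twisted weak orders of Coxeter groups. arXiv:1802.00769, 2018.
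\end{thebibliography}
\end{document}
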